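\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Cyl}{\mathcal{C}}

\begin{document}

\title[Extremals for Moser--Onofri inequalities on flat tori]{Existence and nonexistence of extremals for Moser--Onofri and logarithmic Hardy--Littlewood--Sobolev inequalities on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp Moser--Onofri inequality and its dual, the logarithmic Hardy--Littlewood--Sobolev inequality, have extremals on every flat two-dimensional torus. Okikiolu's negative mass theorem extends the dual statement to all surfaces of positive genus. We show that these theorems do not carry over to higher dimensions. For every $n\ge4$ and every flat $n$-torus outside a compact subset of the moduli space, we find the best constant in the inequality for $(-\Delta)^{n/2}$ and prove that it is not attained. Tori without extremals also exist for $n=3$. In the opposite direction, extremals exist whenever the Epstein zeta function of the lattice is negative at $1$, which happens on a nonempty open set of tori. The proofs combine an anisotropic improvement of the Euclidean inequality with a rearrangement and a transplantation to $S^1\times\mathbb{H}^{n-1}$.
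\end{abstract}

\maketitle

{\small {\bf Keywords:} Moser--Onofri inequality, logarithmic Hardy--Littlewood--Sobolev inequality, extremal function, negative mass theorem, flat torus, Epstein zeta function.}

\section{Introduction}

Let $M=\R^n/\Lambda$ be a flat torus of volume $V$. We write $\ell$ for the length of a shortest nonzero vector of $\Lambda$ and $d(x)$ for the distance from $x\in M$ to $0$. The Sobolev space $H^{n/2}(M)$ is not contained in $L^\infty(M)$, but its elements are exponentially integrable. The sharp exponents are due to Moser \cite{Mo}, Adams \cite{Ad} and, on closed manifolds, Fontana \cite{Fo}.

\medskip
\noindent\textbf{Moser--Onofri inequality.} Put $\gamma_n=2^{n-1}\pi^{n/2}\Gamma(n/2)$. The logarithmic form of the embedding asserts the finiteness of
\[
S(M)=\sup_{\substack{u\in H^{n/2}(M)\\ \int_M u=0}}\Big(\log\int_Me^{u}\,dx-\frac1{4n\gamma_n}\int_M|(-\Delta)^{n/4}u|^2dx\Big).
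\]
The corresponding conformally invariant problem on the round sphere was solved by Onofri \cite{On} for $n=2$ and by Beckner \cite{Be} for all $n$.

\medskip
\noindent\textbf{Logarithmic Hardy--Littlewood--Sobolev inequality.} By a \emph{density} we mean a compactly supported function $f\ge0$ with $\int f=1$ and $\Ent f:=\int f\log f<\infty$. For a kernel $h$ we set
\[
\langle h\rangle_f=\iint h(x-y)f(x)f(y)\,dx\,dy .
\]
Carlen and Loss \cite{CL} and Beckner \cite{Be} proved that every density on $\R^n$ satisfies
\begin{equation}\label{HLS}
\frac1n\Ent f+\big\langle\log|\cdot|\big\rangle_f\ \ge\ c_n,
\end{equation}
where
\[
c_n=\log2-\frac1n\log|S^n|+\frac12\Big(\frac{\Gamma'}{\Gamma}\big(\tfrac n2\big)-\frac{\Gamma'}{\Gamma}(n)\Big).
\]
The left side is invariant under dilations, and it equals $c_n$ for the normalized multiple of $(1+|x|^2)^{-n}$.

On the torus, let $G$ be the mean zero Green function of $(-\Delta)^{n/2}$, so that
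\[
G(x)=-\gamma_n^{-1}\log|x|+A+o(1)\qquad(x\to0)
\]
with a constant $A=A(M)$. We set $k=\gamma_n(A-G)$ and
\[
F_M(f)=\frac1n\Ent f+\langle k\rangle_f,\qquad I(M)=\inf_fF_M(f).
\]
By duality, $S(M)=n\gamma_nA-nI(M)$, and one of the two problems has an extremal exactly when the other does (Lemma \ref{dual}).

The functional $F_M$ also has a spectral meaning, see Morpurgo \cite{Mor} and Okikiolu \cite{Ok1}. Let $f$ be smooth and positive, let $g=f^{2/n}dx^2$, and put $P_g=f^{-1}(-\Delta)^{n/2}$. For even $n$ this is the critical GJMS operator \cite{GJMS} of $g$, and for $n=4$ it is the Paneitz operator. Define $\operatorname{tr}P_g^{-1}$ as the integral of the regular part of its Green function on the diagonal. Then
\begin{equation}\label{trace}
\operatorname{tr}P_g^{-1}=\gamma_n^{-1}F_M(f),
\end{equation}
while the round sphere of unit volume gives $\gamma_n^{-1}c_n$. The difference of these two numbers is the \emph{mass} of $g$ in the sense of Okikiolu.

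\medskip
\noindent\textbf{Existence of extremals in dimension two.} The supremum $S(M)$ is attained on every flat $2$-torus, see Ding, Jost, Li and Wang \cite{DJLW} and Nolasco and Tarantello \cite{NT}. Okikiolu proved that the infimum of the mass is negative and attained in every conformal class, first on the torus \cite{Ok2} and then on all surfaces of positive genus \cite{Ok3}. This is the \emph{negative mass theorem}.

\medskip
\noindent\textbf{Existence of extremals in higher dimensions.} In every dimension, Okikiolu \cite{Ok1} showed that the infimum of the mass over a conformal class is at most zero, and that it is attained if it is negative. For the related critical $Q$-curvature functional in dimension four, Li, Li and Liu \cite{LLL} gave sufficient conditions for the existence of a minimizer in terms of the Green function. These results are conditional. To our knowledge it has remained open whether the negative mass theorem holds in higher dimensions, even for flat tori.

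\subsection{The main results and outline of the paper}

We answer this question in the negative, and show that existence and nonexistence both occur in every dimension $n\ge3$. Let $\zeta_\Lambda(w)$ be the meromorphic continuation of $\sum_{\lambda\in\Lambda\setminus\{0\}}|\lambda|^{-2w}$. We begin with existence.

\begin{theorem}\label{exist}
Let $n\ge3$. If $\zeta_\Lambda(1)<0$, then $I(M)<c_n$, and $I(M)$ and $S(M)$ have smooth extremals. In each dimension this condition holds on a nonempty open set of lattices. It holds for $\Lambda=\Z^4$.
\end{theorem}

The proof of Theorem \ref{exist} follows the scheme of \cite{DJLW,Ok1,LLL}. Our main result is that extremals disappear as soon as the torus is thin, whatever its shape may otherwise be.

\begin{theorem}\label{main}
For every $n\ge4$ there are $\varepsilon_n,\delta_n>0$ with the following property. If $\ell\le\varepsilon_nV^{1/n}$, then every density $f$ on $M$ satisfies
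\begin{equation}\label{remainder}
F_M(f)\ \ge\ c_n+\delta_n\big\langle\min\{d/\ell,1\}^2\big\rangle_f .
\end{equation}
Moreover $I(M)=c_n$ and $S(M)=n\gamma_nA-nc_n$, and neither is attained.
\end{theorem}

For $n=4$ the best constant is thus given by
\[
e^{S(M)}=\frac{\pi^2}{6}\exp\Big(\frac53+32\pi^2A\Big).
\]
By Mahler's compactness theorem, Theorem \ref{main} confines the unit volume tori that have extremals to a compact subset of the moduli space. In dimension two they fill the whole moduli space. From \eqref{trace} we also get the following.

\begin{corollary}
The negative mass theorem is false in every even dimension $n\ge4$. On a flat torus with $\ell\le\varepsilon_nV^{1/n}$, every conformal metric of unit volume has strictly positive mass, and the infimum of the mass is zero.
\end{corollary}

Part of the argument applies in dimension three as well.

\begin{theorem}\label{long}
Let $n\ge3$ and let $Y$ be a flat torus of dimension $n-1$. If $L$ is large enough and $M=Y\times\R/L\Z$, then $I(M)=c_n$, and neither $I(M)$ nor $S(M)$ is attained.
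\end{theorem}

Let us describe the difficulties. Nonexistence requires a sharp inequality for all densities, and no pointwise comparison with \eqref{HLS} is available, because $k(x)-\log|x|$ can be negative in the short directions. After scaling, a sequence of thin tori converges to a product of a $q$-dimensional torus with $\R^{n-q}$, and there are two cases.

If $q\ge2$, the kernel becomes strongly confining, but only in the long directions. We prove that in \eqref{HLS} strong confinement in a single direction compensates for a loss in all the others (Proposition \ref{aniso}).

If $q=1$, there is no large parameter, and the sharp inequality has to be proved on $S^1\times\R^{n-1}$ itself. The kernel there has the same form as the conformal kernel of $S^1\times\mathbb{H}^{n-1}$, with Euclidean distance in place of hyperbolic distance. After a rearrangement we compare the two through the exponential map (Proposition \ref{cyl}). This map lowers the entropy and increases distances, and for $n\ge4$ the first effect prevails. For $n=2$ the two spaces coincide, and their conformal equivalence with the twice punctured sphere underlies \cite{Ok2}.

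\begin{remark}
We do not determine the exact set of tori with extremals. In particular we do not know whether the condition $\zeta_\Lambda(1)<0$ is necessary, or whether Theorem \ref{main} holds for $n=3$.
\end{remark}

Section 2 treats the Green function and the compactness of minimizing sequences. In Section 3 we construct a test function and prove Theorem \ref{exist}. Theorems \ref{main} and \ref{long} are proved in Section 4, and the two inequalities on which they rest are proved in the Appendix.

The functional $F_M$ does not change when $M$ and $f$ are dilated together, so we assume $\ell=2\pi$ unless stated otherwise. We put
\[
\omega(r)=\min\{r^2,1\}.
\]
The letters $c,C$ stand for positive constants, which depend only on $n$ when nothing else is said.

\section{The minimizing sequence}

\subsection{Duality and the Green function}

We shall use the elementary inequality
\begin{equation}\label{young}
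ab\le a\log^+a+e^b\qquad(a,b\ge0).
\end{equation}
It shows that all logarithmic integrals against densities below converge absolutely. The following duality is that of \cite{CL,Be}.

\begin{lemma}\label{dual}
We have $S(M)=n\gamma_nA-nI(M)$. If one of $S(M)$, $I(M)$ is attained, then both are attained, by smooth functions.
\end{lemma}

\begin{proof}
For $u\in H^{n/2}(M)$ we have $e^u\in L^p$ for all $p<\infty$, and densities belong to $H^{-n/2}(M)$. For $u$ of mean zero consider
\[
\Ent f-\int_Mfu\,dx+\frac1{4n\gamma_n}\int_M|(-\Delta)^{n/4}u|^2dx .
\]
For fixed $u$ the unique minimum is at $f=e^u/\int e^u$, by Jensen's inequality. Its value is minus the functional that defines $S(M)$. For fixed $f$ the unique minimum is at $u=2n\gamma_nG*f$, and its value is $nF_M(f)-n\gamma_nA$. This gives the identity and the correspondence between extremals. An extremal solves
\[
(-\Delta)^{n/2}u=2n\gamma_n\Big(\frac{e^u}{\int e^u}-\frac1V\Big),
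\]
so it is smooth by elliptic regularity.
\end{proof}

Set $\Theta_s(x)=\sum_{\lambda\in\Lambda}e^{-|x+\lambda|^2/s}$. By Poisson summation,
\begin{equation}\label{poisson}
\Theta_s(x)=\frac{(\pi s)^{n/2}}V\sum_{\xi\in\Lambda^*}e^{-\pi^2s|\xi|^2}\cos(2\pi\xi\cdot x).
\end{equation}
Hence $\Theta_s(x)\le\Theta_s(0)$, and $s^{-n/2}\Theta_s(0)$ decreases to $\pi^{n/2}/V$. The heat kernel representation of $G$ and Frullani's integral read
\begin{gather*}
\gamma_nG(x)=\frac12\int_0^\infty\Big(\Theta_s(x)-\frac{(\pi s)^{n/2}}V\Big)\frac{ds}s,\\
\log|x|=\frac12\int_0^\infty\big(e^{-1/s}-e^{-|x|^2/s}\big)\frac{ds}s .
\end{gather*}
Since $k(x)-\log|x|\to0$ as $x\to0$, they give
\begin{equation}\label{k}
k(x)=\frac12\int_0^\infty\big(\Theta_s(0)-\Theta_s(x)+e^{-1/s}-1\big)\frac{ds}s .
\end{equation}
For $T\ge1$ we define
\begin{equation}\label{kT}
k^T(x)=k(x)-\frac12\int_T^\infty\big(\Theta_s(0)-\Theta_s(x)\big)\frac{ds}s\ \le\ k(x).
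\end{equation}

\begin{lemma}\label{kernel}
There are $c_0,C>0$, depending only on $n$, such that
\begin{align}
k^1&\ge\log\min\{d,1\}-C\omega(d),\label{k1}\\
k&\ge\log d-C\omega(d),\label{k2}\\
k&\ge\log d+c_0d-C.\label{k3}
\end{align}
\end{lemma}

\begin{proof}
The difference $k^1(x)-\log|x|$ equals
\[
\frac12\int_0^1\sum_{\lambda\ne0}\big(e^{-|\lambda|^2/s}-e^{-|x+\lambda|^2/s}\big)\frac{ds}s-\frac12\int_1^\infty\big(1-e^{-|x|^2/s}\big)\frac{ds}s .
\]
This function is even and vanishes at $0$. As the lattice points are $2\pi$-separated, its Hessian is bounded by $C$ on $\{|x|\le1\}$. This proves all three inequalities where $d\le1$. Where $d\ge1$ we have $\int_0^1\Theta_s(x)\,ds/s\le C$, which gives \eqref{k1}.

For large $d$ we use a Gaussian tail bound of Banaszczyk's type \cite{Ba}:
\[
\Theta_s(x)\le e^{-d^2/2s}\,\Theta_{2s}(x)\le2^{n/2}e^{-d^2/2s}\,\Theta_s(0).
\]
So $\Theta_s(x)\le\frac12\Theta_s(0)$ for $s\le cd^2$. The multiples of a shortest vector give $\Theta_s(0)\ge c\sqrt s$. Integrating over $1\le s\le cd^2$ in \eqref{kT}, we find $k\ge cd-C$ for $d\ge1$. This implies \eqref{k2} and \eqref{k3}.
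\end{proof}

\subsection{Unfolding the torus}

Fix a reduced basis $b_1,\dots,b_n$ of $\Lambda$ as in Lemma \ref{reduced}, and fix $1\le q\le n-1$. Rotate so that $E=\operatorname{span}(b_1,\dots,b_q)$ is $\R^q\times\{0\}$. We denote by $x_\perp$ the component of $x\in\R^n$ orthogonal to $E$, and by $\rho(x)$ the distance from $x\in M$ to the subtorus $E/(\Lambda\cap E)$. For a density $f$ on $M$ put
\[
Q(f)=\langle\omega(d)\rangle_f,\qquad Q'(f)=\langle\omega(\rho)\rangle_f .
\]

We cut the torus open at random. Choose $z\in M$ with law $f\,dx$ and, independently, choose $\tau$ uniformly in $[-\frac34,-\frac14]^n$. For $x\in M$ let $\tilde x=\sum a_jb_j$ be the representative of $x-z$ with $a_j\in[\tau_j,\tau_j+1)$. The image $\tilde f$ of $f$ under $x\mapsto\tilde x$ is a density on $\R^n$, and $\Ent\tilde f=\Ent f$. Averages over $\tau$ and over $(z,\tau)$ are written $\E_\tau$ and $\E$. Clearly
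\begin{equation}\label{liftlow}
|\tilde x-\tilde y|\ge d(x-y),\qquad|\tilde x_\perp-\tilde y_\perp|\ge\rho(x-y).
\end{equation}

\begin{lemma}\label{lift}
For all $x,y,z\in M$,
\begin{equation}\label{lift1}
|\tilde x|\le Cd(x-z),\qquad|\tilde x_\perp|\le C\rho(x-z),\qquad\E_\tau|\tilde x-\tilde y|\le Cd(x-y).
\end{equation}
Moreover
\begin{equation}\label{lift2}
\E\big\langle\log|\cdot|\big\rangle_{\tilde f}\le\langle\log d\rangle_f+CQ(f),\qquad
\E\big\langle\omega(x_n)\big\rangle_{\tilde f}\le CQ'(f).
\end{equation}
\end{lemma}

\begin{proof}
Write $\|a\|=\operatorname{dist}(a,\Z)$. By Lemma \ref{reduced}, a point with coordinates $a_j$ satisfies
\[
d\ge c\sum_j\|a_j\||b_j|,\qquad\rho\ge c\sum_{j>q}\|a_j\||b_j| .
\]
The coordinates of $\tilde x$ obey $|a_j|\le\frac34$, hence $|a_j|\le3\|a_j\|$. This gives the first two bounds.

Let $\delta_j$ be the distance in $\R/\Z$ between the $j$-th coordinates of $x$ and $y$. The $j$-th coordinate of $\tilde x-\tilde y$ has modulus $\delta_j$, unless $\tau_j$ lies on a certain arc of length $\delta_j$. That event has probability at most $2\delta_j$, and the modulus never exceeds $1$. Thus $\E_\tau|\tilde x-\tilde y|\le3\sum\delta_j|b_j|\le Cd(x-y)$.

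By Jensen's inequality, $\E_\tau\log|\tilde x-\tilde y|\le\log d(x-y)+C$. If $d(x-z)$ and $d(y-z)$ are below a small dimensional constant, then $|\tilde x-\tilde y|<\pi$, and therefore $|\tilde x-\tilde y|=d(x-y)$. In all cases, then,
\[
\E_\tau\log|\tilde x-\tilde y|\le\log d(x-y)+C\omega(d(x-z))+C\omega(d(y-z)).
\]
The second bound in \eqref{lift1} gives
\[
\omega(\tilde x_n-\tilde y_n)\le C\omega(\rho(x-z))+C\omega(\rho(y-z)).
\]
Integration against $f(x)f(y)f(z)$ yields \eqref{lift2}.
\end{proof}

\subsection{Compactness below the level $c_n$}

For a density $f$ on $\R^n$, let $D(f)\ge0$ be the difference of the two sides of \eqref{HLS}. Let $T$ be a homeomorphism of $\R^n$ which is locally bi-Lipschitz away from a point, and whose Jacobian $J$ satisfies $f\log J\in L^1$. The image of $f$ under $T$ has entropy $\Ent f-\int f\log J$. Applying \eqref{HLS} to this image, we get
\begin{equation}\label{transport}
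D(f)\ge\frac1n\int f\log J\,dx-\iint\log\frac{|Tx-Ty|}{|x-y|}\,f(x)f(y)\,dx\,dy .
\end{equation}
A first consequence is a version of the improved inequalities of Aubin \cite{Au} and of Chen and Li \cite{ChL}.

\begin{lemma}\label{scales}
For every density $f$ on $\R^n$ and every $w\in\R^n$,
\[
D(f)\ge\frac14\iint\Big|\log\frac{|x-w|}{|y-w|}\Big|f(x)f(y)\,dx\,dy-2 .
\]
\end{lemma}

\begin{proof}
Take $w=0$ and $Tx=|x|^{-1/2}x$. Then $J=\frac12|x|^{-n/2}$, and for $|y|\le|x|$,
\[
|Tx-Ty|\le\frac{|x-y|+|y|^{1/2}\big(|x|^{1/2}-|y|^{1/2}\big)}{|x|^{1/2}}\le\frac{2|x-y|}{|x|^{1/2}} .
\]
Insert this in \eqref{transport} and use $\max\{a,b\}=\frac12(a+b)+\frac12|a-b|$.
\end{proof}

The next statement is contained in Okikiolu's theorem \cite{Ok1}. We include a short proof for tori.

\begin{proposition}\label{compact}
If $I(M)<c_n$, then $I(M)$ is attained.
\end{proposition}

\begin{proof}
Here constants may depend on $M$. Let $f_i$ be a minimizing sequence with $f_i\,dx\rightharpoonup\mu$. By \eqref{k2} and \eqref{lift2},
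\begin{equation}\label{ED}
0\le\E D(\tilde f_i)\le F_M(f_i)-c_n+CQ(f_i)\le C .
\end{equation}
So $I(M)$ is finite and $\liminf Q(f_i)>0$. In particular $\mu$ is not a Dirac mass.

Suppose that $\mu$ has an atom $x_0$. Then there are $a,r_0>0$ such that, for each small $r$ and all large $i$, the density $f_i$ has mass at least $a$ in $B(x_0,r)$ and mass at least $a$ outside $B(x_0,r_0)$. Every $\tilde f_i$ then has mass at least $a/C$ within distance $r$ of some representative $w$ of $x_0-z$, and mass at least $a$ outside $B(w,r_0)$. Lemma \ref{scales} gives $D(\tilde f_i)\ge ca^2\log(r_0/r)-2$, which contradicts \eqref{ED} for small $r$.

Thus $\mu$ has no atoms, and $\eta_i(r)=\sup_x\int_{B(x,r)}f_i$ satisfies
\[
\lim_{r\to0}\limsup_{i\to\infty}\eta_i(r)=0 .
\]
By \eqref{young}, for $r<1$,
\begin{equation}\label{near}
\big\langle\mathbf 1_{\{d<r\}}\log(1/d)\big\rangle_{f_i}\le\eta_i(r)\int_Mf_i\log^+f_i\,dx+Cr^{n-1}.
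\end{equation}
Taking $r$ with $\eta_i(r)\le\frac1{2n}$ for large $i$, we see that $\Ent f_i$ is bounded. Hence $f_i\rightharpoonup f$ weakly in $L^1$, and $\Ent f\le\liminf\Ent f_i$. Since $k-\log d$ is continuous, \eqref{near} also shows that $\langle k\rangle_{f_i}\to\langle k\rangle_f$. So $f$ is a minimizer.
\end{proof}

\section{The test function}

For $n\ge3$, the standard continuation of the Epstein zeta function to $0<w<n/2$ gives
\begin{equation}\label{epstein}
\zeta_\Lambda(1)=\int_0^\infty\Big(\Theta_s(0)-1-\frac{(\pi s)^{n/2}}V\Big)\frac{ds}{s^2}.
\end{equation}
Let $f_\varepsilon$ be the density which is proportional to $(\varepsilon^2+|x|^2)^{-n}$ on $\{|x|\le1\}$ and vanishes elsewhere.

\begin{lemma}\label{test}
For $n\ge3$ we have $F_M(f_\varepsilon)=c_n+\zeta_\Lambda(1)\varepsilon^2+o(\varepsilon^2)$ as $\varepsilon\to0$. In particular $I(M)\le c_n$.
\end{lemma}

\begin{proof}
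Put $\Theta^*_s(x)=\Theta_s(x)-e^{-|x|^2/s}$. By \eqref{k},
\[
H(x):=k(x)-\log|x|=\frac12\int_0^\infty\big(\Theta_s^*(0)-\Theta_s^*(x)\big)\frac{ds}s .
\]
This function is smooth and even on $\{|x|\le2\}$, and $H(0)=0$. The function $v=s^{-n/2}\Theta^*_s$ solves $\Delta v=4\partial_sv$. An integration by parts and \eqref{epstein} therefore give
\[
\Delta H(0)=-2\int_0^\infty s^{\frac n2-1}\,\partial_s\Big(s^{-\frac n2}\Theta_s^*(0)-\frac{\pi^{n/2}}V\Big)ds=(n-2)\zeta_\Lambda(1).
\]

After a dilation, $f_\varepsilon$ is the optimizer of \eqref{HLS} truncated at radius $1/\varepsilon$ and normalized. Hence $D(f_\varepsilon)=O(\varepsilon^n|\log\varepsilon|)$. Furthermore
\[
\int|x|^2f_\varepsilon\,dx=\frac n{n-2}\,\varepsilon^2+o(\varepsilon^2),\qquad\int|x|^4f_\varepsilon\,dx=o(\varepsilon^2).
\]
As $f_\varepsilon$ is radial, Taylor's formula yields
\[
\langle H\rangle_{f_\varepsilon}=\frac{\Delta H(0)}n\int|x|^2f_\varepsilon\,dx+o(\varepsilon^2)=\zeta_\Lambda(1)\varepsilon^2+o(\varepsilon^2).
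\]
The lemma follows from $F_M(f_\varepsilon)=c_n+D(f_\varepsilon)+\langle H\rangle_{f_\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The first assertion follows from Lemma \ref{test}, Proposition \ref{compact} and Lemma \ref{dual}.

For the second we normalize $V=1$ and use a known averaging argument, cf.\ \cite{SS}. By \eqref{poisson}, the bracket in \eqref{epstein} is at least $-\min\{1,(\pi s)^{n/2}\}$, which is integrable against $ds/s^2$. Tonelli's theorem and Lemma \ref{siegel} then show that $\zeta_\Lambda(1)$ has mean zero over the lattices of covolume one. It is continuous in $\Lambda$. It does not vanish identically, because
\[
\zeta_\Lambda(1)\ge\int_0^1e^{-\ell^2/s}\,\frac{ds}{s^2}-C\longrightarrow\infty\qquad(\ell\to0).
\]
So it is negative on a nonempty open set.

Finally, Jacobi's four square formula gives
\[
\zeta_{\Z^4}(w)=8(1-4^{1-w})\zeta(w)\zeta(w-1),
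\]
whence $\zeta_{\Z^4}(1)=-8\log2$.
\end{proof}

\section{Nonexistence of extremals}

We need two inequalities, whose proofs are postponed to the Appendix. The first is an improvement of \eqref{HLS}.

\begin{proposition}\label{aniso}
For every $B>0$ there is $K=K(n,B)$ such that all densities $f$ on $\R^n$ satisfy
\[
D(f)\ge B\big\langle\omega(|x|)\big\rangle_f-K\big\langle\omega(x_n)\big\rangle_f .
\]
\end{proposition}

The second concerns the cylinder $\Cyl=(\R/2\pi\Z)\times\R^{n-1}$. We write its points as $(\phi,x_\perp)$, with $\rho=|x_\perp|$. Formula \eqref{k} also converges for the group $2\pi\Z e_1$. Pairing $\lambda$ with $-\lambda$ and using the product formula for the sine, we obtain the kernel
\begin{equation}\label{kC}
\begin{split}
k_{\Cyl}(\phi,\rho)&=\log|x|+\sum_{j\ge1}\log\frac{|x+2\pi je_1|\,|x-2\pi je_1|}{(2\pi j)^2}\\
&=\frac12\log(2\cosh\rho-2\cos\phi).
\end{split}
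\end{equation}

\begin{proposition}\label{cyl}
Let $n\ge4$ and $0<\varepsilon<1$. There are $R_0\ge1$ and $\delta>0$ such that the kernel
\[
\kappa(\phi,\rho)=k_{\Cyl}\big(\phi,\min\{\rho,R_0+\varepsilon\rho\}\big)
\]
satisfies
\[
\frac1n\Ent g+\langle\kappa\rangle_g\ge c_n+\delta\langle\omega(\rho)\rangle_g
\]
for all densities $g$ on $\Cyl$.
\end{proposition}

Apply Proposition \ref{aniso} to $\tilde f$, average, and use \eqref{liftlow} and \eqref{lift2}. It follows that for every $B$ there is $K=K(n,B)$ such that, on every torus with $\ell=2\pi$,
\begin{equation}\label{torusaniso}
\frac1n\Ent f+\langle\log d\rangle_f\ge c_n+BQ(f)-KQ'(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{test} and \ref{dual} it suffices to prove \eqref{remainder}. If no constants $\varepsilon_n,\delta_n$ work, there are tori $M_i$ with $\ell=2\pi$ and $V\to\infty$, and densities $f_i$, such that
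\begin{equation}\label{contra}
F_{M_i}(f_i)<c_n+Q(f_i)/i .
\end{equation}
We usually omit the index $i$. After passing to a subsequence, there is $1\le q\le n-1$ such that the reduced basis vectors $b_1,\dots,b_q$ stay bounded while $|b_{q+1}|\to\infty$. We use the notation of Section 2.2 with this $q$.

Let $\Theta^E_s$ be the part of the sum $\Theta_s$ taken over $\Lambda\cap E$. The other lattice points are $2\pi$-separated and have length at least $c|b_{q+1}|$. Their contribution is an even function of $x$. Bounding its Hessian, we get for any fixed $R$ and $T$, as $i\to\infty$,
\begin{equation}\label{tail}
\int_0^T\big|(\Theta_s-\Theta_s^E)(0)-(\Theta_s-\Theta^E_s)(x)\big|\frac{ds}s\le o(1)\,\omega(|x|)\qquad(|x|\le R).
\end{equation}
In pointwise estimates for $k$ we identify a point of $M$ with a shortest representative.

\smallskip
\emph{Case 1: $q\ge2$.} Here constants may depend on the bound for $b_1,\dots,b_q$. We claim that there is $C_1$ such that, for every $K$ and all large $i$,
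\begin{equation}\label{confine}
k\ge\log d-C_1\omega(d)+K\omega(\rho)\qquad\text{on }M_i .
\end{equation}
By \eqref{k3} this holds where $d\ge R$, for some $R=R(K)\ge1$. Suppose that $|x|=d\le R$. Poisson summation on $E$ gives
\[
\Theta_s^E(x)\le e^{-\rho^2/s}\,\Theta_s^E(0),\qquad\Theta^E_s(0)\ge cs^{q/2}.
\]
Therefore
\[
\frac12\int_1^T\big(\Theta_s^E(0)-\Theta_s^E(x)\big)\frac{ds}s\ge c\rho^2\int_{R^2}^Ts^{\frac q2-2}ds\ge(K+1)\rho^2
\]
for a large fixed $T$, since $q\ge2$. By \eqref{kT}, \eqref{k1} and \eqref{tail},
\[
k\ge\log\min\{d,1\}-C\omega(d)+(K+1)\rho^2
\]
for large $i$. Since $d\le\rho+C$, we have $\log^+d\le\rho^2+C\omega(d)$. This proves \eqref{confine}.

Now take $B=C_1+1$ in \eqref{torusaniso}, and use the resulting $K$ in \eqref{confine}. We get $F_M(f)\ge c_n+Q(f)$ for large $i$, contrary to \eqref{contra}.

\smallskip
\emph{Case 2: $q=1$.} Then $\Lambda\cap E=2\pi\Z e_1$. Let $\kappa$ be as in Proposition \ref{cyl}, regarded as a periodic function on $\R^n$. From \eqref{kC} and $2\sinh(r/2)\le re^{r/2}$ we obtain
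\[
\kappa(x)\le\log|x|+\varepsilon|x|+R_0 .
\]
We fix $\varepsilon=\varepsilon(n)$ small, and with it $R_0$ and $\delta$. By \eqref{lift1} and \eqref{k3} there is then $C_2=C_2(n)$ such that
\begin{equation}\label{bad}
\E_\tau\kappa(\tilde x-\tilde y)\le k(x-y)-\frac{c_0}2\,d(x-y)+C_2
\end{equation}
for all $x,y,z$. Put $R=6C_2/c_0$ and let $\eta>0$.

The Hessian of $\Theta_s^E$ is bounded by $Cs^{-1/2}$ for $s\ge1$. Hence the truncation \eqref{kT} changes $k_{\Cyl}(x)$ by at most $CT^{-1/2}|x|^2$. Choosing $T$ large and using \eqref{tail}, we get for large $i$
\[
k_{\Cyl}(x)\le k(x)+\eta\,\omega(|x|)\qquad(|x|\le R).
\]
Call a triple $(x,y,z)$ \emph{good} if its three mutual distances are at most $R$. For a good triple, \eqref{lift1} shows that $\tilde x-\tilde y$ differs from a shortest representative of $x-y$ by a lattice vector of length at most $CR$. For large $i$ this vector lies in $2\pi\Z e_1$. Since $\kappa\le k_{\Cyl}$, good triples satisfy
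\begin{equation}\label{good}
\kappa(\tilde x-\tilde y)\le k(x-y)+\eta\,\omega(d(x-y)).
\end{equation}

Let $x,y,z$ be independent with law $f\,dx$, and let $m=\Prob(d(x-y)>R)$. The triples that are not good have probability at most $3m$, and they include all those with $d(x-y)>R$. Using \eqref{bad} for them and \eqref{good} for the others, we find
\[
\E\langle\kappa\rangle_{\tilde f}\le\langle k\rangle_f+\eta Q(f)+3C_2m-\frac{c_0}2Rm=\langle k\rangle_f+\eta Q(f).
\]
The fundamental domain that carries $\tilde f$ projects injectively to $\Cyl$. So Proposition \ref{cyl} and \eqref{liftlow} give
\[
F_M(f)-c_n\ge\delta Q'(f)-\eta Q(f).
\]
On the other hand, by \eqref{k2} and \eqref{torusaniso} there is $K_0=K_0(n)>0$ with
\[
F_M(f)-c_n\ge Q(f)-K_0Q'(f).
\]
Take $\eta=\delta/(2K_0)$ and add these inequalities with weights $K_0$ and $\delta$. The result is
\[
(K_0+\delta)\big(F_M(f)-c_n\big)\ge\frac\delta2\,Q(f),
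\]
which again contradicts \eqref{contra} for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Along any sequence $L\to\infty$ we have $q=n-1\ge2$. Case 1 above did not use $n\ge4$. It gives $F_M(f)\ge c_n+Q(f)>c_n$ for all $f$ when $L$ is large. We conclude by Lemmas \ref{test} and \ref{dual}.
\end{proof}

\section{Appendix}

\subsection{The anisotropic inequality on $\R^n$}

\begin{proof}[Proof of Proposition \ref{aniso}]
We may assume $D(f)\le B$, since $\omega\le1$. Let $\mu=f\,dx$, and translate so that $0$ is a median of each coordinate. For every $w\neq0$ there is then a half-space of $\mu$-measure at least $\frac12$ at distance at least $|w|/\sqrt n$ from $w$. Lemma \ref{scales} gives, for $0<\eta<1/\sqrt n$,
\begin{equation}\label{smallballs}
m(\eta):=\sup_w\mu\big(B(w,\eta|w|)\big)\le\frac{4(B+2)}{\log\big(1/(\eta\sqrt n)\big)} .
\end{equation}

Write $x=(x',x_n)$ and set
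\[
\alpha(x)=\min\{|x'|,1\},\qquad\chi(x)=\max\{-1,\min\{x_n,1\}\}.
\]
Both functions are $1$-Lipschitz. Define $N$ by $\log(1+N)=n(4B+2)$, and consider the bi-Lipschitz map
\[
Tx=x+N\alpha(x)^2\chi(x)\,e_n .
\]
Its Jacobian is $1+N\alpha^2$ where $|x_n|<1$, and $1$ elsewhere. By concavity of the logarithm,
\begin{equation}\label{jac}
\frac1n\log J\ge(4B+2)(\alpha^2-\chi^2).
\end{equation}

Next,
\begin{align*}
|(\alpha^2\chi)(x)-(\alpha^2\chi)(y)|\le{}&\big(\alpha(x)+\alpha(y)\big)|\chi(x)|\,|x-y|\\
&+\alpha(y)^2|\chi(x)-\chi(y)|.
\end{align*}
If $|x-y|\ge\eta|y|$, we use $\alpha(y)\le|x-y|/\eta$ in the last term. Otherwise we use $|\chi(x)-\chi(y)|\le|x-y|$. This leads to
\begin{align*}
\log\frac{|Tx-Ty|}{|x-y|}\le{}&N(1+\eta^{-1})\big(\alpha(x)+\alpha(y)\big)\big(|\chi(x)|+|\chi(y)|\big)\\
&+N\alpha(y)^2\,\mathbf 1_{\{|x-y|<\eta|y|\}} .
\end{align*}
By \eqref{smallballs} we can fix $\eta=\eta(n,B)$ with $Nm(\eta)\le1$. Integrating and applying Young's inequality to the first term, we get
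\[
\iint\log\frac{|Tx-Ty|}{|x-y|}\,d\mu\,d\mu\le2\int\alpha^2d\mu+C(n,B)\int\chi^2d\mu .
\]
Together with \eqref{transport} and \eqref{jac} this gives
\[
D(f)\ge4B\int\alpha^2d\mu-C(n,B)\int\chi^2d\mu .
\]
It remains to observe that $\langle\omega(|x|)\rangle_f\le4\int(\alpha^2+\chi^2)\,d\mu$, and that $\int\chi^2d\mu\le2\langle\omega(x_n)\rangle_f$ because $0$ is a median of $x_n$.
\end{proof}

\subsection{The sharp inequality on the cylinder}

Put
\[
\psi(r)=\log\frac{\sinh r}r=\Psi(r^2),\qquad\Psi(u)=\sum_{j\ge1}\log\Big(1+\frac u{\pi^2j^2}\Big).
\]
The function $\psi$ is convex, increasing and $1$-Lipschitz on $[0,\infty)$. The function $\Psi$ is concave and subadditive. Both vanish at $0$.

Consider two points at distances $r$ and $s$ from an origin, seen from it under the angle $\vartheta$. Let $d_E$ and $d_H$ be their distance in $\R^{n-1}$ and in $\mathbb H^{n-1}$, respectively. Let $\Phi(r,s)$ be the average of
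\[
\frac12\log\frac{\cosh d_H-1}{\cosh d_E-1}
\]
over independent uniformly distributed directions.

\begin{lemma}\label{compare}
We have $d_H\ge d_E$ and
\begin{equation}\label{Phi1}
\Phi(r,s)\le\tfrac14\big(\psi(r)+\psi(s)\big).
\end{equation}
There is an absolute constant $\eta_0\in(0,1)$ such that $\Phi(r,s)\le\frac18\psi(r)$ whenever $s\le\eta_0r$.
\end{lemma}

\begin{proof}
Let $p(u)=\cosh\sqrt u-1$, which is convex with $p(0)=0$. Set $a=(r-s)^2$, $b=(r+s)^2$ and $\beta=\sin^2(\vartheta/2)$. The two laws of cosines say that
\[
d_E^2=(1-\beta)a+\beta b,\qquad\cosh d_H-1=(1-\beta)p(a)+\beta p(b).
\]
Thus $d_H\ge d_E$. The slope of the chord of $p$ over $[a,b]$ is $\frac12e^{\psi(r)+\psi(s)}$, and by convexity $p(a)$ is at most $a$ times this slope. Hence
\[
\cosh d_H-1\le\tfrac12d_E^2\,e^{\psi(r)+\psi(s)} .
\]
Since $p(u)=\frac u2e^{2\psi(\sqrt u/2)}$, we obtain
\begin{equation}\label{ratio}
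\frac12\log\frac{\cosh d_H-1}{\cosh d_E-1}\le\frac{\psi(r)+\psi(s)}2-\Psi\Big(\frac{d_E^2}4\Big).
\end{equation}
The average of $\beta$ is $\frac12$. By concavity and subadditivity, the average of $\Psi(d_E^2/4)$ is therefore at least
\[
\frac12\Psi\Big(\frac a4\Big)+\frac12\Psi\Big(\frac b4\Big)\ge\frac12\Psi\Big(\frac{r^2+s^2}2\Big)\ge\frac{\psi(r)+\psi(s)}4 .
\]
This proves \eqref{Phi1}.

Because $\psi(\eta_0r)\le\eta_0\psi(r)$, the last assertion follows once we show that the left side of \eqref{ratio} is at most $C\psi(s)$.

Suppose first that $s\ge1$, so that $\psi(s)\ge\psi(1)s$. If $d_E\ge1$, the bound follows from $d_H\le r+s\le d_E+2s$. If $d_E\le1$, it follows from \eqref{ratio} and $r\le s+1$.

Now let $s\le1$. The error estimate for linear interpolation and the inequality $r\sin\vartheta\le d_E$ give
\[
\cosh d_H-\cosh d_E\le\tfrac12\beta(1-\beta)(b-a)^2p''(b)\le2s^2d_E^2\,p''(b).
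\]
A comparison of power series shows that $p''(b)\le p(b)/b$. Since $\sqrt b\le d_E+2$ and $\psi$ is $1$-Lipschitz, we also have $p(b)/b\le e^2p(d_E^2)/d_E^2$. So the left side of \eqref{ratio} is at most $e^2s^2\le C\psi(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cyl}]
Put $\delta_0=(\eta_0\varepsilon)^{n-1}/16$, and choose $R_1\ge1$ with $\delta_0\psi(R_1)\ge2\log(1/\varepsilon)$. We take $R_0=2R_1$ and $\delta=\delta_0\psi(1)/8$.

\smallskip
\emph{Step 1: the inequality on $S^1\times\mathbb H^{n-1}$.} Write the points of $\R^n\setminus\R^{n-2}$ as $X=(te^{i\phi},w)$ with $t>0$, and regard $(t,w)$ as a point of the upper half-space model of $\mathbb H^{n-1}$. Then $dX=t^n\,d\phi\,dv_{\mathbb H}$ and
\[
|X-X'|^2=tt'\big(2\cosh d_H-2\cos(\phi-\phi')\big).
\]
Let $\hat g$ be a density on $S^1\times\mathbb H^{n-1}$, and apply \eqref{HLS} to $t^{-n}\hat g$. The terms containing $\log t$ cancel, and we are left with
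\begin{equation}\label{hyp}
\frac1n\Ent\hat g+\iint k_{\Cyl}(\phi-\phi',d_H)\,\hat g\,\hat g\ \ge\ c_n .
\end{equation}

\smallskip
\emph{Step 2: rearrangement.} For $\rho\le1$ we have
\[
\partial_\rho\kappa=\frac{\sinh\rho}{2\cosh\rho-2\cos\phi}\ge\frac\rho6 .
\]
As $\delta\le\frac1{12}$, the kernel $\kappa-\delta\omega(\rho)$ is nondecreasing in $\rho$ for every $\phi$. Replace each slice $g(\phi,\cdot)$ by its symmetric decreasing rearrangement. This preserves $\Ent g$. By Lemma \ref{riesz}, applied to each pair of slices, it does not increase $\langle\kappa-\delta\omega(\rho)\rangle_g$. So we may assume that $g$ is radial and nonincreasing in $x_\perp$.

Let $r$ and $s$ be the values of $|x_\perp|$ at two independent points with law $g$, and let $\E$ now denote the corresponding expectation. Monotonicity gives
\begin{equation}\label{mono}
\Prob(s\le\theta a)\ge\theta^{n-1}\,\Prob(s\le a)\qquad(0<\theta<1,\ a>0).
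\end{equation}

\smallskip
\emph{Step 3: transplantation.} Let $\Pi$ be the nearest point projection of $\R^{n-1}$ onto the closed ball of radius $R_1$, and let $U=\varepsilon\,\mathrm{id}+(1-\varepsilon)\Pi$. This is a radial map, with profile
\[
h(r)=\min\{r,\ R_1+\varepsilon(r-R_1)\}\in[\varepsilon r,r].
\]
Its Jacobian is $1$ for $r<R_1$ and at least $\varepsilon^{n-1}$ for $r>R_1$. It sends points at distance $\rho$ to points at distance at most $\min\{\rho,R_0+\varepsilon\rho\}$.

Let $\hat g$ be the image of $g$ under $(\phi,x_\perp)\mapsto(\phi,\exp Ux_\perp)$, where $\exp$ is the exponential map of $\mathbb H^{n-1}$ at a fixed point. The Jacobian of $\exp$ at radius $r$ is $e^{(n-2)\psi(r)}$. Since $(n-2)/n\ge\frac12$ for $n\ge4$,
\[
\frac1n\Ent\hat g\le\frac1n\Ent g+\log(1/\varepsilon)\,\Prob(r>R_1)-\frac12\,\E\psi(h(r)).
\]
Because $d_H\ge d_E$, the difference $k_{\Cyl}(\phi,d_H)-k_{\Cyl}(\phi,d_E)$ is largest at $\phi=0$. As $g$ is radial, it follows that
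\[
\iint k_{\Cyl}(\phi-\phi',d_H)\,\hat g\,\hat g\le\langle\kappa\rangle_g+\E\Phi(h(r),h(s)).
\]
Set $W=\frac14\psi(h(r))+\frac14\psi(h(s))-\Phi(h(r),h(s))$. Then \eqref{hyp} yields
\begin{equation}\label{W}
\frac1n\Ent g+\langle\kappa\rangle_g-c_n\ge\E W-\log(1/\varepsilon)\,\Prob(r>R_1).
\end{equation}

By Lemma \ref{compare} we have $W\ge0$. If $s\le\eta_0\varepsilon r$, then $h(s)\le\eta_0h(r)$, and the same lemma gives $W\ge\frac18\psi(h(r))$. Using \eqref{mono} and the symmetry between $r$ and $s$, we get
\[
\E W\ge\frac{(\eta_0\varepsilon)^{n-1}}8\,\E\big[\psi(h(r))\mathbf 1_{\{s\le r\}}\big]\ge\delta_0\,\E\psi(h(r)).
\]
By the choice of $R_1$, the right side of \eqref{W} is at least $\frac{\delta_0}2\E\psi(h(r))$. Finally, $\psi(h(r))\ge\psi(1)\omega(r)$ and $\langle\omega(\rho)\rangle_g\le4\,\E\omega(r)$. This completes the proof.
\end{proof}

\subsection{Known results used above}

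\begin{lemma}[Minkowski, see \cite{Si2}]\label{reduced}
Every lattice in $\R^n$ has a basis with $\ell=|b_1|\le\dots\le|b_n|$ and $V\le\prod_j|b_j|\le CV$. By Cramer's rule, such a basis satisfies
\[
\Big|\sum_ja_jb_j\Big|\ge c\sum_j|a_j||b_j|\qquad(a\in\R^n).
\]
\end{lemma}

\begin{lemma}[Siegel \cite{Si}]\label{siegel}
Let $n\ge2$ and let $\varphi\ge0$ be continuous and integrable on $\R^n$. With respect to the invariant probability measure on the lattices of covolume one, the mean of $\sum_{\lambda\in\Lambda\setminus\{0\}}\varphi(\lambda)$ is $\int_{\R^n}\varphi\,dx$.
\end{lemma}

The last lemma follows from Riesz's inequality for indicator functions of balls and the layer cake formula.

\begin{lemma}[Riesz, see {\cite[Theorem 3.7]{LL}}]\label{riesz}
Let $g_1,g_2\ge0$ be integrable on $\R^m$, with symmetric decreasing rearrangements $g_1^*,g_2^*$. If $\varphi$ is nondecreasing and bounded below, then
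\[
\iint\varphi(|x-y|)\,g_1^*(x)g_2^*(y)\,dx\,dy\le\iint\varphi(|x-y|)\,g_1(x)g_2(y)\,dx\,dy .
\]
\end{lemma}

\end{document}
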